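# Complete constant scalar curvature Kähler metrics on ball bundles over arbitrary compact Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hwang and Singer constructed complete Kähler metrics of constant scalar curvature (cscK) on disc and ball bundles under a hypothesis, σ-constancy, that reduces the equation to an ODE. We remove this hypothesis for negative bundles over compact Kähler manifolds. A complete metric with scalar curvature $c<0$ and prescribed asymptotics exists exactly when $c$ lies below a threshold, and it is then unique. The threshold depends only on the holomorphic bundle and the Kähler class. We give a sharp cohomological lower bound for it and identify it with the Hwang–Singer constant in the σ-constant case. We also answer a question of Hwang and Singer in the negative.

## 1. Introduction

Let $(M,\omega_M)$ be a compact connected Kähler manifold of dimension $m\ge1$. Let $(E,h)\to M$ be a Hermitian holomorphic vector bundle of rank $r\geq 1$, with zero section $Z$. Put
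$$n=m+r,\qquad B=\{|v|<1\}\subset E,\qquad t=\log|v|^2,\qquad \rho=1-|v|^2 .$$
The form $\gamma=-i\partial\bar\partial t$ descends to the bundle of lines $\mathbb P(E)$, which is $M$ when $r=1$. We call $h$ *negative* if $-\gamma$ is Kähler on $\mathbb P(E)$. This is Griffiths negativity. We suppress pull-backs and write $S(\omega)=\operatorname{tr}_\omega\operatorname{Ric}\omega$ and $\Delta_\omega=\operatorname{tr}_\omega i\partial\bar\partial$.

### Previous results

The data $(\omega_M,h)$ are *σ-constant* if the metrics $\omega_M-\tau\gamma$ on $\mathbb P(E)$, $\tau>0$, all have constant scalar curvature and their volume forms are constant multiples of one another. For such data, the main existence theorems of Hwang and Singer [HS], extending Calabi [Ca], give a number $c_{HS}$ such that $B$ carries a complete Kähler metric of scalar curvature $c$ for every $c<c_{HS}$. The hypothesis requires in particular that $\mathbb P(E)$ admit a cscK metric. Later ODE constructions, such as [FYZ], [Y] and [EXX], also impose constant curvature conditions on the base.

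Without such conditions, the best result I know is the theorem of Cheng and Yau [CY] in the form given by van Coevering [vC]. It provides a complete Kähler–Einstein metric when the canonical bundle of $B$ is positive. It therefore reaches at most one ray of Kähler classes.

### New results

Assume that $h$ is negative. For $k>0$,
$$\omega_k=k\omega_M-(n+1)\,i\partial\bar\partial\log\rho$$
is a complete Kähler metric on $B$. Let $\mathcal K$ be the set of Kähler metrics $\omega_M+i\partial\bar\partial\Phi$, with $\Phi\in C^\infty(B)$, that are uniformly equivalent to $\omega_1$. They are all complete. For $c<0$, a **$c$-solution** is a metric in $\mathcal K$ with
$$S=c,\qquad \Phi-\frac{n(n+1)}{c}\log\rho\longrightarrow0\quad\text{at }\partial B .$$

**Theorem A.** *Let $(M,\omega_M)$ be any compact connected Kähler manifold and $(E,h)$ any negative bundle over it. There is $c_0\in(-\infty,0]$ with the following properties.*

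1. *For $c<0$, a $c$-solution exists if and only if $c<c_0$. It is then unique.*
2. *We have $c_0=\min\{0,\ \sup_{\omega\in\mathcal K}\inf_B S(\omega)\}$. This number depends only on the holomorphic bundle $E$ and the class $[\omega_M]$.*
3. *We have $c_0\ge m\lambda$, where*
$$\lambda=\sup\{s<0:\ 2\pi c_1(\mathbb P(E))-s[\omega_M]\text{ is a Kähler class}\}\in(-\infty,0].$$
*The factor $m$ is optimal in every dimension. If $-K_{\mathbb P(E)}$ is nef, then $c_0=0$.*
4. *If the data are σ-constant, then $c_0=c_{HS}$ and the $c$-solutions are the Hwang–Singer metrics.*

For example, take any negative line bundle over any Fano manifold, K-unstable or not, and any Kähler class on the base. Its disc bundle has a complete metric of scalar curvature $c$ in that class for every $c<0$.

Hwang and Singer ask whether a single cscK metric of the form $\omega_M+i\partial\bar\partial f(t)$ forces σ-constancy, and they expect the answer yes [HS, §4.1]. The answer is no.

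**Theorem B.** *Let $M$ be the blow-up of $\mathbb P^2$ at a point. There are a Kähler form $\omega_M$ and a negative line bundle over $M$, not σ-constant, whose disc bundle carries a complete Kähler metric $\omega_M+i\partial\bar\partial f(t)$ of scalar curvature $-4$.*

**Scope.** For σ-constant data, [HS] also treats non-compact bases, semidefinite curvature, punctured bundles, and metrics on the whole total space. Those cases are not generalized here. In Theorem A the form $\omega_M$ is prescribed at infinity, and the restriction of the solution to $Z$ is only cohomologous to it. This is unavoidable, because cscK metrics are real analytic and $\omega_M$ need not be.

**Method.** We split the equation into two second-order equations and use degree theory, as Trudinger and Wang [TW] do for real fourth-order equations. Barriers and a weighted form of the Chen–Cheng estimates [CC1] control solutions away from $Z$. We then transplant solutions to a compactification and use convexity of the K-energy to control them near $Z$. On compact manifolds, a related equivalence between positive scalar curvature and coercivity is due to Sha [Sh].

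## 2. The model metric

Throughout, $k$ ranges over a compact interval $[k_1,k_2]\subset(0,\infty)$, and constants are uniform in $k$.

The form $i\partial\bar\partial|v|^2$ is positive off $Z$. Along $Z$ it is semipositive, and positive on the fibres. Hence $\beta_k=i\partial\bar\partial|v|^2+\frac{k\rho}{n+1}\omega_M$ is positive on $\bar B$, and
$$\omega_k=\frac{n+1}{\rho}\Big(\beta_k+\frac{i\partial\rho\wedge\bar\partial\rho}{\rho}\Big).\tag{1}$$

Let $\Omega$ be the volume form on $E$ defined by $\omega_M^m$ and $h$. Its Ricci form $\kappa$ is pulled back from $M$ and represents $2\pi(c_1(M)+c_1(E))$. By (1),
$$\omega_k^n=(n+1)^n\rho^{-n-1}\big(\rho+|\partial\rho|^2_{\beta_k}\big)\beta_k^n=e^{-f_k}\rho^{-n-1}\Omega,\qquad f_k\in C^\infty(\bar B).$$
Thus
$$\theta_k:=\operatorname{Ric}\omega_k+\omega_k=k\omega_M+\kappa+i\partial\bar\partial f_k\tag{2}$$
is smooth on $\bar B$. Inverting (1) gives
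$$\Delta_{\omega_k}\rho=-\frac{n-1}{n+1}\rho+O(\rho^2),\qquad |\partial\rho|^2_{\omega_k}=\frac{\rho^2}{n+1}+O(\rho^3).\tag{3}$$

The metrics $\omega_k$ are uniformly equivalent and have bounded geometry [CY]. To recall the charts, take coordinates centred at a point $x$ near $\partial B$ in which
$$\rho=\rho(x)+\operatorname{Re}z_n-|z'|^2+O(|z_n||z|+|z|^3).$$
Substitute $z=\frac12(\sqrt{\rho(x)}\,\zeta',\rho(x)\zeta_n)$ with $|\zeta|<1$. As $x\to\partial B$, the function $\rho/\rho(x)$ converges smoothly to $1+\frac12\operatorname{Re}\zeta_n-\frac14|\zeta'|^2$. Smooth $(1,1)$-forms on $\bar B$ become $O(\rho(x))$ with all derivatives.

Let $C^{l,\alpha}$ denote the uniform Hölder spaces defined by these charts and finitely many interior charts. Put $C_b^\infty=\bigcap_l C^{l,\alpha}$. Then $\theta_k\in\rho\, C_b^\infty$, and interior Schauder estimates apply uniformly in the spaces $\rho^aC^{l,\alpha}$. We write $y\to0$ if $y$ tends to zero at $\partial B$.

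**Lemma 1.** *Let $\omega$ be a Hermitian metric uniformly equivalent to $\omega_k$. Let $\Delta=\operatorname{tr}_\omega i\partial\bar\partial$ and $y\in C^2(B)$.*

*(a) If $y\to0$ and $\Delta y\ge-\rho$, then $y\le C\rho$.*

*(b) If $y$ is bounded and $(\Delta-1)y=O(\rho)$, then $y=O(\rho)$.*

*(c) Suppose $|\omega-\omega_k|_{\omega_k}\to0$, $y\to0$ and $0<a<n$. If $\Delta y$ or $(\Delta-1)y$ is $O(\rho^a)$, then $y=O(\rho^a)$.*

*Proof.* The form $-i\partial\bar\partial\rho$ is semipositive and nowhere zero, and $n\geq2$. So (3) gives $\Delta\rho\le-\varepsilon\rho$, and (a) follows from the maximum principle.

Since $\Delta\log\rho$ is bounded, (b) follows by comparing $\pm y$ with $C\rho+\delta(C-\log\rho)$ and letting $\delta\to0$.

In (c), (3) gives $\Delta\rho^a=\big(\frac{a(a-n)}{n+1}+o(1)\big)\rho^a$. So $C\rho^a$ is a barrier near $\partial B$. ∎

Suppose in addition that $\omega\in C^{l,\alpha}$. Solving Dirichlet problems on an exhaustion, with barrier $C\rho$, shows that
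$$\Delta:\rho\, C^{l+2,\alpha}\to\rho\, C^{l,\alpha}\ \text{ is an isomorphism.}\tag{4}$$
The norm of the inverse is controlled by the bounds on $\omega$.

## 3. A fixed point problem

For $s\in[0,1]$ consider the system
$$\omega=\omega_k+i\partial\bar\partial\phi,\qquad \omega^n=e^{\phi-u}\omega_k^n,\qquad \Delta_\omega u=-s\operatorname{tr}_\omega\theta_k.\tag{5}$$
By a *solution* we mean a pair $\phi,u\in C_b^\infty$, both tending to zero, such that $\omega$ is uniformly equivalent to $\omega_k$. By interpolation, all derivatives of $\phi$ in the charts then tend to zero.

The second equation gives $\operatorname{Ric}\omega+\omega=\theta_k+i\partial\bar\partial u$. For $s=1$ the third equation therefore says that $S(\omega)=-n$. So $\omega/k$ is a $c$-solution with
$$c=-nk.$$
Conversely, a $c$-solution gives a smooth pair $(\phi,u)$ satisfying (5) with $s=1$ and $\phi\to0$. The purely local Lemma 4 below shows that $\phi\in C_b^\infty$, and then $u\to0$ by interpolation. The metric determines $\phi$ by the maximum principle. Thus $c$-solutions correspond bijectively to solutions of (5) with $s=1$.

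We use the following theorem of Cheng and Yau [CY, Theorem 4.4 and the estimates in its proof].

> On a complete Kähler manifold of bounded geometry, here $(B,\omega_k)$, let $u\in C^{l,\alpha}$ with $l\ge3$. There is a unique $\phi\in C^{l+2,\alpha}$ such that $\omega=\omega_k+i\partial\bar\partial\phi$ is uniformly equivalent to $\omega_k$ and $\omega^n=e^{\phi-u}\omega_k^n$. The norm of $\phi$ and the equivalence constant are bounded in terms of $\|u\|_{C^{l,\alpha}}$ and the geometry.

Given $u\in C^{4,\alpha}$, take this $\omega$ and use (4) to define $\mathcal N_k(u)\in\rho\, C^{6,\alpha}$ by
$$\Delta_\omega\mathcal N_k(u)=-\operatorname{tr}_\omega\theta_k .$$
The operator $\Delta_\omega-1:C^{6,\alpha}\to C^{4,\alpha}$ is invertible, so $\mathcal N_k(u)$ is $C^1$ in $(k,u)$ by the implicit function theorem. The inclusion $\rho\, C^{6,\alpha}\subset C^{4,\alpha}$ is compact. Hence $\mathcal N$ is a compact map $[k_1,k_2]\times C^{4,\alpha}\to C^{4,\alpha}$.

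The fixed points of $s\mathcal N_k$ are exactly the solutions of (5). A solution is a fixed point by the maximum principle. Conversely, at a fixed point, bootstrapping gives $u\in\rho\, C_b^\infty$ and $\phi\in C_b^\infty$. The Monge–Ampère equation can be written as
$$(P-1)\phi=-u,\qquad P=\int_0^1\Delta_{\omega_k+x\,i\partial\bar\partial\phi}\,dx,$$
so $\phi=O(\rho)$ by Lemma 1(b).

**Lemma 2.** *At a fixed point of $\mathcal N_k$, the derivative $K=D\mathcal N_k$ has no eigenvalue in $[1,\infty)$. Hence $I-K$ is invertible, and the fixed point is isolated with Leray–Schauder index $+1$.*

*Proof.* Write $\Delta=\Delta_\omega$ and $\vartheta=\operatorname{Ric}\omega+\omega=\theta_k+i\partial\bar\partial u\in\rho\, C_b^\infty$. Suppose $\dot u=sK\dot u$ with $0<s\le1$, and let $\dot\phi$ be the corresponding variation of $\phi$. Then $\dot u=O(\rho)$ and
$$(\Delta-1)\dot\phi=-\dot u,\qquad \Delta\dot u=s\langle\vartheta,i\partial\bar\partial\dot\phi\rangle .\tag{6}$$

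By Lemma 1(b) and Schauder estimates, $\dot u,\dot\phi\in\rho\, C_b^\infty$. If $\dot\phi\in\rho^aC_b^\infty$, then (6) and Lemma 1(c) give $\dot u,\dot\phi\in\rho^{a'}C_b^\infty$ whenever $a'\le a+1$ and $a'<n$. After finitely many steps we reach $a>n/2$. Since $\omega^n$ is comparable to $\rho^{-n-1}\Omega$, the function $\dot\phi$ and all its derivatives are in $L^2$.

Let $\mathcal D=\bar\partial\nabla^{1,0}$. Since $\omega$ is cscK, $\mathcal D^*\mathcal D=\Delta^2+\langle\operatorname{Ric}\omega,i\partial\bar\partial\,\cdot\,\rangle$. Eliminating $\dot u$ from (6) gives
$$(1-s)(\Delta^2-\Delta)\dot\phi+s\,\mathcal D^*\mathcal D\dot\phi=0 .$$
Pair this with $\dot\phi$ and integrate by parts. All terms are nonnegative, so $\mathcal D\dot\phi=0$.

Thus $\nabla^{1,0}\dot\phi$ is a holomorphic vector field of bounded $\omega$-length. By (1), its length in a smooth metric on $E$ tends to zero at $\partial B$. It vanishes by the maximum principle applied to its components on each fibre. Hence $\dot\phi=0$ and $\dot u=0$. ∎

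## 4. A priori estimates

For a solution of (5), put
$$F=\phi-u,\quad T=\operatorname{tr}_{\omega_k}\omega,\quad T^*=\operatorname{tr}_\omega\omega_k,\quad \Delta=\Delta_\omega,\quad\Delta_0=\Delta_{\omega_k}.$$
Then
$$\Delta F=n-\operatorname{tr}_\omega(\omega_k-s\theta_k).\tag{7}$$
We use the elementary inequalities
$$ne^{F/n}\le T\le e^F(T^*)^{n-1},\qquad ne^{-F/n}\le T^*\le e^{-F}T^{n-1},$$
and the Aubin–Yau inequality
$$\Delta\log T\ge\frac{\Delta_0F}{T}-CT^*.\tag{8}$$
All constants are independent of $s$ and of the solution.

Let $w=t-\rho\le0$. On $\bar B\setminus Z$, the form $i\partial\bar\partial w=-\gamma+i\partial\bar\partial|v|^2$ dominates a smooth positive form on $\bar B$. Fix $A\ge1$ with $A\,i\partial\bar\partial w\ge\pm\theta_k$.

**Lemma 3.** *Every solution satisfies $Aw\le\phi\le C$ and $Aw\le F\le C-Aw$.*

*Proof.* The functions $u-Aw$, $\phi-Aw$ and $F-Aw$ tend to $+\infty$ at $Z$ and to $0$ at $\partial B$. The first is superharmonic, so $u\ge Aw$.

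At a negative minimum of $\phi-Aw$ we would have $\omega\ge\omega_k$. Then $F\ge0$ and $\phi\ge u\ge Aw$ there, a contradiction.

At a negative minimum of $F-Aw$, (7) would give $T^*\le n$. Then $F\ge0\geq Aw$ there, again a contradiction.

Finally,
$$\Delta_0\phi=T-n\ge n(e^{Aw/n}-1)\ge-C\rho .$$
So $\phi\le C\rho$ by Lemma 1(a), and $F=\phi-u\le C-Aw$. ∎

The next two lemmas adapt computations of Chen and Cheng [CC1]. The singular weight in Lemma 5 follows an idea of Tsuji [Ts].

**Lemma 4.** *Consider a coordinate ball on which $\omega_k$ is uniformly equivalent to the Euclidean metric and bounded with all derivatives. Suppose smooth functions $\phi,u$ satisfy (5) there, and that $\sup|\phi|$, $\sup|F|$ and $\|T\|_{L^{4n^2}}$ are bounded. Then on any smaller ball, $C^{-1}\omega_k\le\omega\le C\omega_k$ and all derivatives of $\phi$ are bounded.*

*Proof.* We shrink the ball as needed. Note that $T+T^*$ is bounded in $L^{4n}$. Write $\omega_k-s\theta_k=i\partial\bar\partial f$, with $f$ bounded with all derivatives, and put $G=F+f$. Then
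$$\Delta G=n,\qquad \operatorname{Ric}\omega=(1-s)\theta_k-i\partial\bar\partial G .$$
Let $N=|\partial G|^2_\omega$. In an $\omega$-unitary frame, the Bochner formula gives
$$\Delta N=|G_{ij}|^2+|G_{i\bar j}|^2+R_{i\bar j}G_{\bar i}G_j,$$
while
$$\operatorname{Re}(G_{\bar i}N_i)=\operatorname{Re}(G_{ij}G_{\bar i}G_{\bar j})+G_{i\bar j}G_{\bar i}G_j .$$
The terms $G_{i\bar j}G_{\bar i}G_j$ cancel when these are added. Therefore
$$\begin{aligned}e^{-G/2}\Delta(e^{G/2}N)&=\Delta N+\operatorname{Re}(G_{\bar i}N_i)+\tfrac n2N+\tfrac14N^2\\&\ge\big|G_{ij}+\tfrac12G_iG_j\big|^2+|G_{i\bar j}|^2-CT^*N.\end{aligned}$$
By (8), $\Delta T\ge-T|G_{i\bar j}|-CTT^*$. Hence $U=e^{G/2}N+T$ satisfies
$$\Delta U\ge-C(T+T^*)U .$$
Testing $\Delta G=n$ against $\zeta^2G$, for a cutoff $\zeta$, gives $\int\zeta^2N\omega^n\le C\int(1+T^*)\omega^n$. So $U$ is bounded in $L^1$.

Rescale to the unit ball, and put $\zeta=1-|z|^2$ and $V=\zeta^{8n}U$. On the upper contact set of $V$, the Euclidean gradient satisfies $|DV|\le2V/\zeta$. Hence, on this set,
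$$-\Delta V\le C(T+T^*)\zeta^{-2}V=C(T+T^*)V^{1-\frac1{4n}}U^{\frac1{4n}}.$$
The determinant of the coefficient matrix of $\Delta$ is bounded below, because $F$ is bounded. Alexandrov's maximum principle [GT, Lemma 9.3] bounds $\sup V$ by a constant times the $L^{2n}$ norm of the right side. By Hölder's inequality,
$$\sup V\le C(\sup V)^{1-\frac1{4n}}\,\|T+T^*\|_{L^{4n}}\,\|U\|_{L^1}^{\frac1{4n}} .$$
Thus $U$ is locally bounded. So $\omega$ is uniformly equivalent to $\omega_k$, and $F$ is uniformly Lipschitz.

A bounded solution of the complex Monge–Ampère equation with bounded Laplacian and positive Hölder right side satisfies an interior $C^{2,\alpha}$ estimate [W]. Schauder estimates, applied alternately to $\Delta G=n$ and to the differentiated Monge–Ampère equation, finish the proof. ∎

**Lemma 5.** *Let $a\in\{0,A\}$, and suppose a solution satisfies $\phi,F\ge aw-C$. Then for every $p\geq 2$, $T$ is uniformly bounded in $L^p$ on sets of bounded $\omega_k$-diameter on which $|\phi|+|F|+a|w|\le C$.*

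*Proof.* Fix a point $x_0$ of the set. By bounded geometry there is a smooth $d\ge0$ with
$$|d-\varepsilon\operatorname{dist}(x_0,\cdot)|\le C,\qquad|\nabla d|\le1,\qquad\pm i\partial\bar\partial d\le\tfrac12\omega_k .$$
Volume growth is at most exponential, so $\int e^{-\Lambda d}\omega_k^n\le C$ for large $\Lambda$. These constants do not depend on $x_0$.

Put $y=\phi-2aw+d$. Off $Z$ we have $\Delta y\le n-\frac12T^*$ and $\Delta_0y\le T$. Set
$$W=\log T-(p+1)(F+\Lambda y),\qquad H=pF+(p+1)\Lambda y .$$
For $\Lambda\ge1$ large, (7) and (8) give
$$\Delta W\ge\frac{\Delta_0F}{T}+T^*-C\ \ge\ \frac{\Delta_0H}{pT}+T^*-C_1.\tag{9}$$

Multiply by $e^{pW}\omega^n$ and integrate. Integration by parts is legitimate at infinity, because each solution is in $C_b^\infty$ and $e^{pW}=O(e^{-\Lambda d})$. It is legitimate along $Z$ because, if $a>0$, then $e^{pW}$ vanishes there to order at least $8$.

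We have $e^{pW}T^{-1}\omega^n=e^{(p-1)W-H}\omega_k^n$ and $|\partial W|^2_{\omega_k}\le T|\partial W|^2_\omega$. Hence
$$\begin{aligned}\int e^{pW}\frac{\Delta_0H}{pT}\,\omega^n&=\frac1p\int e^{(p-1)W-H}\Big(|\partial H|_{\omega_k}^2-(p-1)\operatorname{Re}\langle\partial W,\partial H\rangle_{\omega_k}\Big)\omega_k^n\\&\ge-\frac p4\int e^{pW}|\partial W|_\omega^2\,\omega^n .\end{aligned}$$
The left side of (9) integrates to $-p\int e^{pW}|\partial W|^2_\omega\,\omega^n$. So $\int e^{pW}(T^*-C_1)\omega^n\le0$, and therefore
$$\int e^{pW}\omega^n\le(C_1+1)\int_{\{T^*\le C_1+1\}}e^{pW+F}\omega_k^n .$$
On the last set, $\log T\le F+C$. Using $F\ge aw-C$, $y\ge-aw+d-C$ and $w\le0$, we get there
$$pW+F\le C-(p^2-1)F-p(p+1)\Lambda y\le C-\Lambda d .$$
Thus $\int_B e^{pW}\omega^n\le C$, which proves the lemma. ∎

**Proposition 6.** *(a) On compact subsets of $B\setminus Z$, all solutions of (5) are uniformly bounded with all derivatives, and $C^{-1}\omega_k\le\omega\le C\omega_k$.*

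*(b) For any family of solutions with $\phi\ge-C$ and $F\le C$, the same bounds hold uniformly on $B$.*

*(c) If $k\omega_M+\kappa\ge0$, the hypothesis of (b) holds for all solutions and all $s\in[0,1]$.*

*Proof.* Part (a) follows from Lemmas 3, 4 and 5 with $a=A$.

For (b), choose $\Lambda$ with $\Lambda\omega_k\ge\pm\theta_k$. Then $\Delta(F+\Lambda\phi)\le n(1+\Lambda)-T^*$. At a negative minimum of $F+\Lambda\phi$ we get $T^*\le C$, hence $F\ge-C$. Since $\phi$ is bounded, $F\ge-C$ everywhere. Now apply Lemma 5 with $a=0$, and Lemma 4 in every chart.

For (c), (2) shows that $u+sf_k$ is superharmonic, so $u\ge-C$. At a negative minimum of $\phi$ we have $F\ge0$, so $\phi\ge u\geq-C$ there. Finally $F=\phi-u\le C$ by Lemma 3. ∎

## 5. The estimate at the zero section

For $c'<0$ consider two hypotheses.

**(H1)** For some Kähler form in $[\omega_M]$ and some negative metric $h'$ on $E$, the corresponding set $\mathcal K'$ contains a metric $\omega'$ with $S(\omega')\ge c'$.

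**(H2)** The class $2\pi c_1(\mathbb P(E))-\frac{c'}m[\omega_M]$ is Kähler.

**Proposition 7.** *Assume (H1) or (H2), and let $-nk_1<c'$. Then all solutions of (5) with $s=1$ and $k\in[k_1,k_2]$ satisfy $\phi\ge-C$ and $F\le C$.*

### Facts about compact Kähler manifolds

Let $(X,\eta)$ be compact Kähler of dimension $n$, and write $\eta_\psi=\eta+i\partial\bar\partial\psi$ for a smooth Kähler potential $\psi$. For a closed $(1,1)$-current $\beta$ and $c\in\mathbb R$, put
$$\mathcal E(\psi)=\frac1{n+1}\sum_{j=0}^n\int\psi\,\eta^j\wedge\eta_\psi^{n-j},\qquad \mathcal E_\beta(\psi)=\sum_{j=0}^{n-1}\int\psi\,\beta\wedge\eta^j\wedge\eta_\psi^{n-1-j},$$
$$\mathcal H(\psi)=\int\log\frac{\eta_\psi^n}{\eta^n}\,\eta_\psi^n,\qquad \mathcal M_c=\mathcal H-\mathcal E_{\operatorname{Ric}\eta}+c\,\mathcal E .$$
Thus $\mathcal M_c$ is the K-energy plus a multiple of $\mathcal E$.

Any two Kähler potentials $\psi_0,\psi_1$ are joined by a weak geodesic $\psi_s$ [C1; BB, §2]. It is $C^1$, it is convex in $s$, and it dominates all subgeodesics with smaller endpoint values. Convexity gives
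$$\dot\psi_0\le\psi_1-\psi_0.\tag{10}$$
Suppose that $\chi\le0$, that $\psi_0+\chi$ is $\eta$-plurisubharmonic, and that $\psi_0+\chi-C\le\psi_1$. Comparison with $\psi_0+\chi-Cs$ then gives
$$\dot\psi_0\ge-C\quad\text{on }\{\chi=0\}.\tag{11}$$

The functional $\mathcal E$ is affine along $\psi_s$. The convexity theorem and slope inequality of Berman and Berndtsson [BB, Theorem 1.1 and Lemma 3.5] therefore give
$$\mathcal M_c(\psi_1)-\mathcal M_c(\psi_0)\ge\int\big(c-S(\eta_{\psi_0})\big)\dot\psi_0\,\eta_{\psi_0}^n.\tag{12}$$
For smooth $\beta\ge0$, the functional $\mathcal E_\beta$ is convex along $\psi_s$ [C2, Proposition 2]. With $\psi_0=0$ this gives
$$(\mathcal E_\beta-m\mathcal E)(\psi_1)\ge\int(\operatorname{tr}_\eta\beta-m)\dot\psi_0\,\eta^n.\tag{13}$$

Finally we use the compactness theorem of Chen and Cheng [CC2, Theorem 1.6].

> A set of normalized Kähler potentials on $(X,\eta)$ with bounded scalar curvature and bounded entropy $\mathcal H$ is bounded in $W^{4,p}$ for every $p<\infty$.

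### Proof of Proposition 7

Write $\omega/k=\omega_M+i\partial\bar\partial\Phi$, where $\Phi=(\phi-(n+1)\log\rho)/k$. This metric has scalar curvature $c=-nk$. By Lemma 3, $\Phi\ge A't-C$ with $A'=A/k_1$.

**Step 1: a cutoff, under (H1).** Primes on $t$ and $\rho$ refer to $h'$. By the $\partial\bar\partial$-lemma on $M$, we can write $\omega'=\omega_M+i\partial\bar\partial\Phi'$. Let $\zeta\ge0$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put
$$\chi=A'\zeta(\rho'/\varepsilon)\,t'\le0 .$$
This function is plurisubharmonic where $\rho'>2\varepsilon$. On $\{\varepsilon\le\rho'\le2\varepsilon\}$ it is $O(\varepsilon)$ in $C^2$ in the charts of §2, because $t'=\log(1-\rho')$. Fix $\varepsilon$ so small that $\omega'+i\partial\bar\partial\chi\ge0$.

**Step 2: compactification.** Let $X=\mathbb P(E\oplus\mathcal O)\supset E$ and $\ell=\log(1+|v|^2)$. For $R>0$,
$$\eta=\omega_M+R\,i\partial\bar\partial\ell$$
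extends to a Kähler form on $X$, and $\eta\ge\omega_M$.

Let $\ell_0$ be the value of $\ell$ at $|v|=3/8$. By Lemma 3, for $R$ large, independently of the solution, we have $R(\ell-\ell_0)<\Phi-2$ near $|v|=1/4$ and $R(\ell-\ell_0)>\Phi+2$ near $|v|=1/2$. Define $\hat\Phi$ to be $\Phi$ on $|v|\le1/4$, to be $R(\ell-\ell_0)$ on $|v|\ge1/2$, and to be a fixed regularized maximum of the two in between.

Then $\psi=\hat\Phi-R\ell$ is a Kähler potential on $(X,\eta)$. Lemma 3 and Proposition 6(a) give
$$A'\min(t,0)-C_0\le\psi\le C_0,\qquad|S(\eta_\psi)|\le C,\qquad S(\eta_\psi)=c\ \text{ on }\{|v|\le\tfrac14\}.\tag{14}$$

Under (H1), glue $\Phi'$ in the same way to $R\log(1+|v|^2_{h'})+\text{const}$, across the shell $\varepsilon/2<\rho'<\varepsilon$. This also works for all large $R$, and $\log(1+|v|_{h'}^2)-\ell$ is smooth on $X$. We obtain a fixed Kähler potential $\psi'$ on $(X,\eta)$ with $\eta_{\psi'}=\omega'$ near $\{\rho'\ge\varepsilon\}$. By Step 1, $\psi'+\chi$ is $\eta$-plurisubharmonic. We now fix $R$.

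**Step 3: $\mathcal M_c(\psi)\le C$.** Take the geodesic from $\psi$ to $0$. By (10), and by (11) with the zero function in place of $\chi$, we have $-C_0\le\dot\psi_0\le-\psi$. By (14), $\dot\psi_0$ is therefore bounded on the support of the bounded function $c-S(\eta_\psi)$. Now (12) gives $\mathcal M_c(\psi)\le \mathcal M_c(0)+C=C$.

**Step 4: $\mathcal M_{c'}(\psi)\ge-C$ under (H1).** Take the geodesic from $\psi'$ to $\psi$. By (10), $\dot\psi_0\le C$ everywhere. By (14), $\psi'+\chi-C\le\psi$. So (11) gives $\dot\psi_0\ge-C$ outside $\{\rho'\ge\varepsilon\}$. On $\{\rho'\ge\varepsilon\}$ we have $c'-S(\eta_{\psi'})\le0$. Hence $(c'-S(\eta_{\psi'}))\dot\psi_0\ge-C$ on all of $X$, and (12) gives the claim.

**Step 5: $\mathcal M_{c'}(\psi)\ge-C$ under (H2).** This step is in the spirit of the $J$-functional criteria of [C2, SW].

The relative Euler sequence gives $2\pi c_1(\mathbb P(E))=[\kappa-r\gamma]$. Since the Kähler cone is open, there are $b\in(0,r)$ and $q_0\in C^\infty(\mathbb P(E))$ such that $q=bt+q_0$ satisfies
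$$\kappa+i\partial\bar\partial q\ge\tfrac{c'}m\,\omega_M\quad\text{on }E\setminus Z.$$
As $q$ is bounded above near $Z$, this holds on $E$ in the sense of currents.

Choose a measure $\mu=e^{-g}\eta^n$ on $X$, with $g$ smooth off $Z$, that equals $e^{-q}\Omega$ on $B$. Then $g\in L^1$, and $\mu$ is finite because $b<r$. The current
$$\Theta=\operatorname{Ric}\eta+i\partial\bar\partial g-\tfrac{c'}m\,\omega_M$$
is positive on $B$ and smooth off $Z$. Using $\mathcal E_{i\partial\bar\partial g}(\psi)=\int g\,(\eta_\psi^n-\eta^n)$, we find
$$\mathcal M_{c'}(\psi)=\int\log\frac{\eta_\psi^n}{\mu}\,\eta_\psi^n-\mathcal E_\Theta(\psi)+\frac{|c'|}{m}\big(\mathcal E_{\omega_M}-m\mathcal E\big)(\psi)-\int g\,\eta^n .$$
The first term is bounded below by Jensen's inequality.

For the second term, $\mathcal E_\Theta(\psi)$ differs from $\mathcal E_\Theta(\psi-C_0)$ by a cohomological constant. The integrand of the latter is nonpositive on $B$, and outside $B$ it is independent of the solution. So $\mathcal E_\Theta(\psi)\le C$.

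For the third term, $\omega_M$ has rank $m$ and $0\le\omega_M\le\eta$, so $\operatorname{tr}_\eta\omega_M\le m$. Along the geodesic from $0$ to $\psi$ we have $\dot\psi_0\le C_0$. So (13) bounds this term below.

**Step 6: conclusion.** Steps 3–5 give $(c-c')\mathcal E(\psi)\le C$. Since $c-c'\le-nk_1-c'<0$, we get $\mathcal E(\psi)\ge-C$.

The integrals $\int(\psi-C_0)\,\eta^j\wedge\eta_\psi^{n-j}$ are all nonpositive, so each of them is bounded. Since $\pm\operatorname{Ric}\eta\le C\eta$, it follows that $|\mathcal E_{\operatorname{Ric}\eta}(\psi)|\le C$. Step 3 now gives $\mathcal H(\psi)\le C$.

By (14) and the Chen–Cheng theorem, $\psi$ is bounded in $C^2(X)$. Thus $\phi\ge-C$ and $F\le C$ on $\{|v|\le1/4\}$. Lemma 3 gives these bounds on the rest of $B$. ∎

## 6. Proof of Theorem A

**Proposition 8.** *If (H1) or (H2) holds for $c'$, then there is exactly one $c$-solution for each $c<c'$. For $c$ in a compact subset of $(-\infty,c')$, these metrics are uniformly equivalent to $\omega_1$ with a common constant.*

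*Proof.* Let $k_1=-c/n$, and choose $k_2\ge k_1$ with $k_2\omega_M+\kappa\ge0$. By Propositions 6 and 7, a single open ball in $C^{4,\alpha}$ contains all fixed points of $s\mathcal N_{k_2}$ for $0\le s\le1$, and of $\mathcal N_k$ for $k_1\le k\le k_2$. On that ball,
$$\deg(I-\mathcal N_{k_1})=\deg(I-\mathcal N_{k_2})=\deg I=1 .$$
By Lemma 2, this degree is the number of fixed points of $\mathcal N_{k_1}$. The last assertion follows from Propositions 7 and 6(b). ∎

### Parts (1), (2) and the bound in (3)

Define
$$c_0=\sup\{c<0:\ S(\omega)\ge c\text{ for some }\omega\in\mathcal K\}.$$
The form $\kappa-r\gamma-s\omega_M$ is Kähler for $s\ll0$. So $\lambda>-\infty$, and (H2) holds for every $c'<m\lambda$. Proposition 8 then gives $c$-solutions for all $c<m\lambda$. Hence $c_0\ge m\lambda>-\infty$.

If $c<c_0$, then (H1) holds for some $c'>c$, so there is a unique $c$-solution. Conversely, suppose a $c$-solution exists. By Lemma 2 and the implicit function theorem, there is a $c'$-solution for some $c'\in(c,0)$. So $c<c_0$. This proves (1).

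Let $c_0'$ be the threshold for another negative metric on $E$ and another Kähler form in $[\omega_M]$. Hypothesis (H1) allows such data, so $c$-solutions for the original data exist for all $c<c_0'$. Thus $c_0\ge c_0'$, and by symmetry $c_0=c_0'$. This proves (2).

Suppose $-K_{\mathbb P(E)}$ is nef. Taking convex combinations of $2\pi c_1(\mathbb P(E))$ with one Kähler class $2\pi c_1(\mathbb P(E))-s[\omega_M]$ shows that $\lambda=0$. Hence $c_0=0$.

### Part (4)

For $\omega=\omega_M+i\partial\bar\partial f(t)$, put $\tau=f'(t)$ and $\varphi(\tau)=f''(t)$. Our $\varphi$ is half the momentum profile of [HS]. The scalar curvature formula of [HS] reads
$$S(\omega)=S(\omega_M-\tau\gamma)-\frac{\partial_\tau^2(\varphi Q)}{Q},\qquad Q=\frac{(\omega_M-\tau\gamma)^{n-1}}{(\omega_M-\gamma)^{n-1}}.\tag{15}$$
For σ-constant data, their metrics are given by
$$\varphi_c(\tau)=\frac1{Q(\tau)}\Big(Q(0)\tau+\int_0^\tau(\tau-x)\big(S(\omega_M-x\gamma)-c\big)Q(x)\,dx\Big),$$
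and $c_{HS}=\sup\{c:\varphi_c>0\text{ on }(0,\infty)\}$. Here $Q$ is a polynomial of degree $n-1$ with nonnegative coefficients, and $S(\omega_M-\tau\gamma)=O(1/\tau)$. So
$$\varphi_c=-\frac{c}{n(n+1)}\tau^2+O(\tau)\qquad(\tau\to\infty),$$
and in particular $c_{HS}\le0$.

Let $c<c_{HS}$ and put $D=n(n+1)/|c|$. The Hwang–Singer metric is smooth on $B$, with $-t=\int_\tau^\infty dx/\varphi_c(x)$. As $t\to0$ this gives $f'=D/|t|+O(1)$ and $f''\sim D/t^2$. So the metric lies in $\mathcal K$, and $f+D\log\rho$ has a finite limit at $\partial B$. After adding a constant to $f$, it is a $c$-solution. Thus $c_0\ge c_{HS}$.

Suppose $c_0>c_{HS}$. By Proposition 8, these metrics stay uniformly equivalent to $\omega_1$ as $c\uparrow c_{HS}$. So $f''$ is uniformly comparable to $e^t/\rho^2$. Integrating in $t$ gives $\tau\le Ce^t/\rho$. Hence $\varphi_c\ge\delta\tau^2$, with $\delta>0$ independent of $c$.

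On the other hand, $Q$ is increasing, so $0\le-\partial_c\varphi_c\le\tau^2/2$. Therefore $\varphi_{c+\delta}>0$. For $c$ close to $c_{HS}$ this contradicts the definition of $c_{HS}$. This proves (4).

### Optimality in (3)

Let $M$ be a product of $m$ curves of genus $g\ge2$, with $\operatorname{Ric}\omega_M=-\omega_M$. Let $E$ be the exterior product of line bundles of degree $-1$, with $\gamma=-\omega_M/(2g-2)$. These data are σ-constant, and $\lambda=-1$.

As $g\to\infty$, $\varphi_c(\tau)$ converges pointwise to $\tau-(m+c)\tau^2/2$. This takes negative values if $c>-m$. By (4) and the lower bound already proved, $c_0\to-m$. So $m$ cannot be replaced by a smaller factor. ∎

This example also shows that the remark in the introduction of [HS], that $c_{HS}=0$ whenever $\gamma<0$, needs a condition on the base, such as the nonnegative Ricci curvature assumed in their §3.1.

## 7. Proof of Theorem B

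On $\mathbb P^1$ let $\omega_{FS}=i\partial\bar\partial\log(1+|z|^2)$, which has scalar curvature $2$. Give $V=\mathcal O(-1)\oplus\mathcal O(-2)$ its standard metric. Then $M=\mathbb P(V)$ is the blow-up of $\mathbb P^2$ at a point, and $\beta=i\partial\bar\partial\log|v|_V^2$ is a Kähler form on it. Let $L$ be the cube of the tautological bundle, so that $\gamma=-3\beta$. Take
$$\omega_M=2\omega_{FS}+\beta,\qquad \varphi(\tau)=\frac{\tau(1+\tau)^2}{1+3\tau}.$$
We have $\varphi(0)=0$, $\varphi'(0)=1$ and $\varphi>0$ on $(0,\infty)$, and $\varphi$ grows quadratically. By [HS, §2.3], it defines a smooth complete Kähler metric $\omega=\omega_M+i\partial\bar\partial f(t)$ on the disc bundle of $L$.

Let $y$ be an affine fibre coordinate on $M$, and put
$$s=\log\big(|y|^2(1+|z|^2)\big),\qquad\xi=\frac{e^s}{1+e^s},\qquad x=1+3\tau,\qquad q=2+x(1+\xi).$$
Then $\beta=\omega_{FS}+i\partial\bar\partial\log(1+e^s)$, and so
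$$\omega_M-\tau\gamma=2\omega_{FS}+x\beta=q\,\omega_{FS}+x\xi(1-\xi)\,i\partial s\wedge\bar\partial s .$$
For fixed $\tau$ this is itself a Calabi ansatz over $\mathbb P^1$, with momentum $\nu=x\xi$ and profile $\nu(1-\nu/x)$. Since $q=2+x+\nu$, formula (15) gives
$$S(\omega_M-\tau\gamma)=\frac2q-\frac1q\,\partial_\nu^2\Big(q\,\nu\big(1-\tfrac\nu x\big)\Big)=\frac2x+\frac{4\xi}q .$$
This is not constant on $M$, so the data are not σ-constant.

Up to a factor independent of $\tau$, we have $Q=xq$. Also $\varphi=P(x)/(9x)$, where
$$P=\tfrac13(x^3+3x^2-4),\qquad P'=x(x+2),\qquad P''=2x+2 .$$
Since $\partial_\tau^2=9\partial_x^2$,
$$\frac{\partial_\tau^2(\varphi Q)}Q=\frac{\partial_x^2(Pq)}{xq}=2+\frac2x+\frac{2(x+2)(1+\xi)}q .$$
Applying (15) once more,
$$S(\omega)=-2+\frac{4\xi-2(x+2)(1+\xi)}{q}=-2-\frac{2q}{q}=-4 .\qquad∎$$
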